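\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\gru}{\nabla_0u}
\newcommand{\Og}{\Omega_\gamma}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{\textbf{On \emph{a priori} estimates for coercive inequalities\\
with gradient terms on Carnot groups:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albanese, Mari and Rigoli obtained, by two separate arguments, a
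Keller--Osserman type estimate and a maximum principle at infinity for
$$
\Delta_\GG^\varphi u \ge b(x)f(u)l(|\gru|)
$$
on a Carnot group. We derive both theorems, under their original hypotheses,
from one proposition with a half-page proof. It uses a single test function,
the product of $(u-\gamma)_+$ with an explicit cut-off, and it needs no
Young or H\"older inequality and no iteration.
\end{abstract}

\section{Introduction}

Since the work of Keller and Osserman \cite{keller,osserman} on
$\Delta u\ge f(u)$, it has been known that a strong enough absorption prevents
entire solutions from being unbounded above. This note concerns the same
phenomenon for
\begin{equation}\label{ineq}
\Delta_\GG^\varphi u \ge b(x)f(u)l(|\gru|) \qquad \text{on } \GG,
\end{equation}
where $\GG$ is a Carnot group and $l(t)$ may tend to zero at both ends of
$(0,+\infty)$. Our aim is a simpler proof of the two main theorems of
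G.~Albanese, L.~Mari and M.~Rigoli \cite{AMR}.

We first fix the setting; details can be found in \cite{BLU}. A Carnot group
is a connected, simply connected nilpotent Lie group whose Lie algebra has a
stratification $V_1\oplus\dots\oplus V_s$ generated by $V_1$. Its homogeneous
dimension is $Q\doteq\sum_j j\dim V_j$. A basis $\{X_j\}$ of $V_1$, declared
orthonormal, gives the horizontal gradient $\gru=\sum_j(X_ju)X_j$ and the
horizontal divergence $\diver_0$. Integrals are taken with respect to Haar
measure. Let $r$ be a symmetric homogeneous norm and $B_R\doteq\{r<R\}$. Any
two such norms are equivalent, so in Theorems \ref{teo_KO} and \ref{teo_slow}
the choice is immaterial. Throughout, we take $r$ smooth off the origin and
scaled so that
\begin{equation}\label{geom}
|\nabla_0r|\le1, \qquad \vol(B_R)=\vol(B_1)R^Q.
\end{equation}
The class $\lip_\loc(\GG)$ is defined with respect to $r(x^{-1}y)$. Its
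elements have locally bounded weak horizontal gradients, which obey the usual
product and chain rules. Since $V_1$ generates the Lie algebra, a function
whose horizontal gradient vanishes a.e.\ on $\GG$ is constant.

The $\varphi$-Laplacian is the operator
$$
\Delta_\GG^\varphi u\doteq
\diver_0\left(\frac{\varphi(|\gru|)}{|\gru|}\gru\right),
$$
where the field in brackets is zero when $\gru=0$. The choices
$\varphi(t)=t^{p-1}$ and $\varphi(t)=t/\sqrt{1+t^2}$ give the $p$-Laplacian
and the mean curvature operator.

\begin{notation}
We write $\R^+\doteq(0,+\infty)$, $\R^+_0\doteq[0,+\infty)$,
$u^*\doteq\sup_\GG u$, $u_*\doteq\inf_\GG u$ and $\Og\doteq\{u>\gamma\}$.
The letter $c$ stands for a positive constant that may change from line to
line.
\end{notation}

As in \cite{AMR}, the standing assumptions are that, for some $p>1$ and
$C_0>0$,
\begin{equation}\label{assumptions}
\left\{\begin{array}{l}
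\varphi\in C^0(\R_0^+),\quad \varphi(0)=0,\quad
0<\varphi(t)\le C_0t^{p-1}\ \text{ on }\R^+;\\[0.15cm]
b\in C^0(\GG),\quad b>0;\qquad f\in C^0(\R);\\[0.15cm]
l\in C^0(\R_0^+),\quad l>0\ \text{ on }\R^+.
\end{array}\right.
\end{equation}

\begin{definition}
A solution of \eqref{ineq} is a function $u\in\lip_\loc(\GG)$ such that
\begin{equation}\label{weak}
\int_\GG\left\{\frac{\varphi(|\gru|)}{|\gru|}\langle\gru,\nabla_0\phi\rangle
+b\,f(u)\,l(|\gru|)\,\phi\right\}\le0
\end{equation}
for every compactly supported Lipschitz function $\phi\ge0$. It is a solution
with the equality sign if all these integrals vanish.
\end{definition}

Two questions are addressed in \cite{AMR}.
\begin{itemize}
\item[(P1)] How slowly must a non-constant solution grow for one to conclude
that $u^*<+\infty$ and $f(u^*)\le0$?
\item[(P2)] How fast must $f$ grow for the same conclusion to hold with no
growth assumption on $u$?
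\end{itemize}
Earlier work on these questions follows two lines. One compares $u$ with
radial supersolutions, as in \cite{MMMR} on the Heisenberg group and in
\cite{BM} on Carnot groups; it requires some monotonicity of $f$ and $l$. The
other works with the weak formulation. It includes the test function method of
Mitidieri and Pohozaev \cite{MP}, the results on coercive problems of Farina
and Serrin \cite{FS} and of D'Ambrosio and Mitidieri \cite{DM}, and the weak
maximum principles of \cite{RSV,PRS}. The two theorems below belong to the
second line. For later developments on Riemannian manifolds, see
\cite{BMPR,ACR}.

The first theorem answers (P2). We quote \cite{AMR} with the numbering of its
arXiv version.

\begin{theorem}[\cite{AMR}, Thm.~1.3]\label{teo_KO}
Assume \eqref{assumptions}, and let
\begin{equation}\label{range_KO}
0\le\chi\le p-1,\qquad \mu<p-\chi,\qquad \omega>p-1-\chi.
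\end{equation}
Suppose that, for some $C>0$,
\begin{equation}\label{bl}
b\ge C(1+r)^{-\mu}\ \text{ on }\GG,\qquad
l(t)\ge C\frac{\varphi(t)}{t^{p-1-\chi}}\ \text{ on }\R^+,
\end{equation}
and $f(t)\ge Ct^\omega$ for large $t$. Then every solution $u$ of \eqref{ineq}
is bounded above, and $f(u^*)\le0$ whenever $u$ is non-constant or $l(0)>0$.

If $tf(t)\ge C|t|^{\omega+1}$ for large $|t|$, then every solution $u$ with
the equality sign is bounded, and $f(u^*)\le0\le f(u_*)$ whenever $u$ is
non-constant or $l(0)>0$.
\end{theorem}

The second answers (P1).

\begin{theorem}[\cite{AMR}, Thm.~1.4]\label{teo_slow}
Assume \eqref{assumptions} and \eqref{bl}, with
\begin{equation}\label{range_slow}
0\le\chi<p-1,\qquad \mu<p-\chi,
\end{equation}
and suppose that $f(t)\ge C$ for large $t$. If $u$ is a non-constant solution
of \eqref{ineq} and
\begin{equation}\label{growth}
u_+=o\left(r^{\frac{p-\chi-\mu}{p-\chi-1}}\right)\qquad\text{as }r\ra+\infty,
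\end{equation}
then $u^*<+\infty$ and $f(u^*)\le0$.

If in addition $u$ is a solution with the equality sign, $|u|$ satisfies
\eqref{growth} and $tf(t)\ge C|t|$ for large $|t|$, then $u$ is bounded and
$f(u^*)\le0\le f(u_*)$.
\end{theorem}

\begin{remark}\label{rem_border}
By \cite[Remark 1.9]{AMR}, Theorem \ref{teo_slow} extends to two limiting
situations:
\begin{itemize}
\item[(i)] $\mu=p-\chi$, with \eqref{growth} replaced by $u^*<+\infty$;
\item[(ii)] $0<\frac{p-\chi-\mu}{p-\chi-1}\le\frac{p-Q}{p-1}$, with $o$
replaced by $\mathcal O$ in \eqref{growth}.
\end{itemize}
We recover (i) in Section \ref{sec_slow} and (ii) in the Appendix.
\end{remark}

In \cite{AMR} each theorem has its own integral estimate. For Theorem
\ref{teo_KO}, following \cite[Lemma 2.2]{FS}, one tests with a high power of
$u$ and applies a three-term Young inequality, whose exponents are found by
solving a system of balance equations. For Theorem \ref{teo_slow}, one
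subtracts $u$ from a radial barrier, composes the difference with an auxiliary
function, applies H\"older's inequality and tunes several parameters.

Here all the data are collected in one function $k$, defined in \eqref{def_k}.
We test with $(u-\gamma)_+\psi^N$, where $\psi$ is a truncation of $1/r-1/R$,
and look only at the points where the error term exceeds both good terms. At
such points $k$ is bounded in terms of $\psi$. This forces $\psi<1/R$ and
bounds $u-\gamma$ by a fixed power of $1/\psi$, so for large $N$ the error is
pointwise $\mathcal O(R^{-Q-1})$. That is the whole of Proposition
\ref{prop_key}, and each theorem then follows from a one-line lower bound for
$k$.

Several ingredients are borrowed. Testing with a truncation times a cut-off is
Caccioppoli's device; see \cite{DM} and \cite[Section 3]{ACR} for operators
like ours. High powers of cut-offs are standard in the method of \cite{MP}.
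The passage to a superlevel set comes from \cite{RSV,PRS,AMR}, and the joint
use of the energy and absorption terms from \cite{FS,AMR}. What we have not
found elsewhere is the criterion in Proposition \ref{prop_key} and its
pointwise proof. The Appendix, which is not needed for the two theorems, shows
that the same reasoning also gives the explicit constant of
\cite[Theorem 2.1]{AMR}.

\section{Proof of Theorem \ref{teo_slow}}\label{sec_slow}

From now on we set
$$
\eta\doteq p-1-\chi,\qquad \kappa\doteq p-\chi-\mu=1+\eta-\mu.
$$
Both theorems rest on the following criterion.

\begin{proposition}\label{prop_key}
Assume \eqref{assumptions}, and that $l(t)\ge C\varphi(t)t^{-\eta}$ on $\R^+$
with $C>0$ and $\eta\ge0$. Let $u$ solve \eqref{ineq}, let $\gamma<u^*$ be
such that $f(u)>0$ on $\Og$, and define
\begin{equation}\label{def_k}
w\doteq(u-\gamma)_+\ \text{ on }\GG,\qquad
k\doteq\left(\frac{C\,b\,f(u)}{w^\eta}\right)^{\frac1{1+\eta}}\ \text{ on }\Og.
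\end{equation}
Let $a>0$ and $N\doteq p(a+1)+Q+1$. If, for some $R_0\ge1$,
\begin{equation}\label{key}
rk\ge2N\qquad\text{and}\qquad w\le(r^2k)^a
\qquad\text{on }\Og\setminus B_{R_0},
\end{equation}
then $u$ is constant.
\end{proposition}

\begin{proof}
Write $t=|\gru|$. Almost everywhere on $\Og$ we have
\begin{equation}\label{max}
t\varphi(t)+w\,bf(u)\,l(t)\ \ge\ \varphi(t)\max\{t,kw\}.
\end{equation}
This is clear if $t=0$ or $t\ge kw$. If $0<t<kw$, the second summand is at
least $\varphi(t)\,kw\,(kw/t)^\eta\ge\varphi(t)\,kw$.

Suppose that $u$ is not constant. Then neither is $w$, because $\gamma<u^*$.
Hence $\nabla_0w=\mathbf 1_{\Og}\gru$ does not vanish a.e., and after
enlarging $R_0$ we have
$$
E\doteq\int_{\Og\cap B_{R_0}}t\varphi(t)>0.
$$
For $R>2R_0$, let
$$
\psi\doteq\left(\frac1{\max\{r,R_0\}}-\frac1R\right)_+ .
$$
This function vanishes outside $B_R$, and on $B_{R_0}$ it is a constant larger
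than $1/(2R_0)$. On $B_R\setminus B_{R_0}$, by \eqref{geom},
$$
|\nabla_0(\psi^N)|\le h\,\psi^N,\qquad\text{where }\ h\doteq\frac N{r^2\psi}.
$$
Taking $\phi=w\psi^N$ in \eqref{weak} and using \eqref{max}, we obtain
\begin{equation}\label{tested}
\frac E{(2R_0)^N}\le\int_{\Og\cap(B_R\setminus B_{R_0})}
\psi^N\varphi(t)\Big(hw-\max\{t,kw\}\Big).
\end{equation}

Consider a point where the integrand is positive, so that $t<hw$ and $k<h$.
Inserting $k<h$ into the two inequalities in \eqref{key} gives
$$
2N<rh=\frac N{1-r/R},\qquad w\le(r^2h)^a=\left(\frac N\psi\right)^a.
$$
The first says that $r>R/2$, that is, $\psi<1/R$. Since $r\ge1$, the second
gives $hw\le(N/\psi)^{a+1}$. As $\varphi(t)\le C_0t^{p-1}\le C_0(hw)^{p-1}$,
the integrand at this point is at most
$$
C_0\,\psi^N(hw)^p\le C_0N^{p(a+1)}\psi^{Q+1}\le C_0N^{p(a+1)}R^{-Q-1}.
$$
By \eqref{geom}, the right-hand side of \eqref{tested} is therefore at most a
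constant times $1/R$. Letting $R\ra+\infty$ contradicts $E>0$.
\end{proof}

To check \eqref{key} we shall use that, by \eqref{def_k} and the bound on $b$
in \eqref{bl},
\begin{equation}\label{lower_k}
(rk)^{1+\eta}\ge c\,r^\kappa\,\frac{f(u)}{w^\eta}
\qquad\text{on }\Og\setminus B_1,
\end{equation}
where $c$ depends only on $C$ and $\mu$.

\subsection*{Proof of Theorem \ref{teo_slow}}

Here $\eta>0$ and $\kappa>0$; let $a\doteq\kappa/\eta$. Suppose that
$u^*=+\infty$, or that $u^*<+\infty$ and $f(u^*)>0$. By the assumption on $f$
in the first case, and by continuity in the second, there is $\gamma<u^*$ such
that $f(u)\ge c$ on $\Og$. By \eqref{growth} we have $w=o(r^a)$, while
\eqref{lower_k} gives
$$
(rk)^{1+\eta}\ge c\left(\frac{r^a}w\right)^\eta
\qquad\text{on }\Og\setminus B_1.
$$
Thus, at all points of $\Og$ with $r$ large, $rk\ge2N$ and
$w\le r^a\le(r^2k)^a$. By Proposition \ref{prop_key}, $u$ is constant, a
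contradiction.

If $u$ is a solution with the equality sign, then $-u$ solves \eqref{ineq}
with $f$ replaced by $\bar f(t)\doteq-f(-t)$, and $\bar f(t)\ge C$ for large
$t$. The first part, applied to $-u$, gives $u_*>-\infty$ and $f(u_*)\ge0$.
\qed

\begin{remark}
Case (i) of Remark \ref{rem_border} corresponds to $\kappa=0<\eta$. If
$f(u^*)>0$, then for $\gamma$ near $u^*$ inequality \eqref{lower_k} gives
$(rk)^{1+\eta}\ge c\,(u^*-\gamma)^{-\eta}$, with $c$ independent of $\gamma$.
Since also $w\le u^*-\gamma$, condition \eqref{key} holds with $a=R_0=1$ once
$u^*-\gamma$ is small enough, and $u$ is constant.
\end{remark}

\section{Proof of Theorem \ref{teo_KO}}

Now $\omega>\eta\ge0$ and $\kappa>0$; let $a\doteq(1+\eta)/(\omega-\eta)$. For
constant $u$, inequality \eqref{ineq} reads $f(u^*)l(0)\le0$, which gives the
claim. Let $u$ be non-constant, and suppose that $u^*=+\infty$, or that
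$u^*<+\infty$ and $f(u^*)>0$. Then there is $\gamma<u^*$ such that
$$
f(u)\ge c\,(1+w)^\omega\qquad\text{on }\Og.
$$
Indeed, in the first case any large $\gamma\ge1$ will do, since then
$u\ge1+w$ on $\Og$. In the second case $w$ is bounded, and any $\gamma$ close
to $u^*$ will do. By \eqref{lower_k},
$$
(rk)^{1+\eta}\ge c\,r^\kappa(1+w)^{\omega-\eta}
\qquad\text{on }\Og\setminus B_1.
$$
Thus, at all points of $\Og$ with $r$ large, $rk\ge2N$ and
$w\le(rk)^a\le(r^2k)^a$. By Proposition \ref{prop_key}, $u$ is constant, a
contradiction.

For a solution with the equality sign, apply what we have just proved also to
$-u$ and $\bar f(t)=-f(-t)$, which satisfies $\bar f(t)\ge Ct^\omega$ for
large $t$. \qed

\subsection*{Sharpness of Proposition \ref{prop_key}}

Neither condition in \eqref{key} can be omitted. Take $\GG=\R$,
$\varphi(t)=t$, $p=2$, $b\equiv l\equiv1$, $C=\eta=1$ and $\gamma=0$, so that
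\eqref{ineq} becomes $u''\ge f(u)$.
\begin{itemize}
\item[-] For $f(t)=t$ and $u=e^x$ we have $k\equiv1$, and only the second
condition fails.
\item[-] For $f\equiv2$ and $u=1+x^2$ we have $rk\ra\sqrt2$, and with $a=2$
only the first condition fails.
\end{itemize}
Examples concerning the ranges \eqref{range_KO} and \eqref{range_slow} for the
mean curvature operator are given in \cite[Sections 2 and 3]{AMR}.

\section{Appendix}

We give a short proof of the quantitative part of \cite[Theorem 2.1]{AMR},
which concerns solutions of exactly critical growth.

\begin{proposition}\label{prop_const}
Let $\varphi$ be as in \eqref{assumptions}. Suppose that $\eta,\kappa>0$, and
set
$$
\sigma\doteq\kappa/\eta,\qquad D\doteq Q-1+(p-1)(\sigma-1).
$$
Let $u\in\lip_\loc(\GG)$ be non-constant, with
$\hat u\doteq\limsup_{r\ra+\infty}u_+/r^\sigma<+\infty$. Assume that, for some
$K>0$ and $\gamma<u^*$,
\begin{equation}\label{superlevel}
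\Delta_\GG^\varphi u\ge K(1+r)^{-\mu}\frac{\varphi(|\gru|)}{|\gru|^\eta}
\qquad\text{weakly on }\Og,
\end{equation}
the right-hand side being read as $0$ where $\gru=0$. Then $D>0$ and
$K\le D(\sigma\hat u)^\eta$.
\end{proposition}

\begin{proof}
It suffices to show that $L\le D$ for each $L>0$ with
$L(\sigma\hat u)^\eta<K$. After increasing $\gamma$ slightly, we may use test
functions supported in $\overline{\Og}$. Set
$$
t=|\gru|,\quad w=(u-\gamma)_+,\quad v=1+w,\quad
\alpha=\frac{\eta L}\sigma,\quad\beta=(1+\eta)L.
$$
Choose $R_0$ so large that $t$ does not vanish a.e.\ on $\Og\cap B_{R_0}$, and
that
$$
K(1+r)^{-\mu}\ge\frac Lr\left(\frac{\sigma v}r\right)^\eta
\qquad\text{outside }B_{R_0}.
$$
The latter is possible by the choice of $L$, since $\sigma\eta=1+\eta-\mu$.
Where $r\ge R_0$ and $t>0$, writing $s=rt/(\sigma v)$ we get
\begin{equation}\label{tangent}
\frac{\alpha t}v+\frac{K(1+r)^{-\mu}}{t^\eta}
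\ge\frac Lr\big(\eta s+s^{-\eta}\big)\ge\frac\beta r.
\end{equation}
For $R>R_0$ we test \eqref{superlevel} with $g\zeta$, where
$$
g=wv^{\alpha-1},\qquad\zeta=\max\{r,R_0\}^{-\beta}\xi^p,\qquad
\xi=\min\big\{1,(2-r/R)_+\big\}.
$$
The derivative of $g$ with respect to $w$ is
$v^{\alpha-2}(1+\alpha w)\ge\alpha g/v$. Moreover $|\nabla_0\zeta|\le h\zeta$,
with $h=0$ on $B_{R_0}$, $h=\beta/r$ on $B_R\setminus B_{R_0}$ and
$h=(\beta+p)/(R\xi)$ on $B_{2R}\setminus B_R$. By \eqref{tangent}, the region
$B_R\setminus B_{R_0}$ contributes with the favourable sign, and we are left
with
$$
0<\frac\alpha{R_0^\beta}\int_{\Og\cap B_{R_0}}\frac gv\,t\varphi(t)
\le\int_{\Og\cap(B_{2R}\setminus B_R)}
\zeta g\,\varphi(t)\left(h-\frac{\alpha t}v\right).
$$
Where the last integrand is positive we have $t<hv/\alpha$, so it is at most
$$
C_0\alpha^{1-p}\,\zeta h^p\,v^{\alpha+p-1}
=\mathcal O\big(R^{-\beta-p+\sigma(\alpha+p-1)}\big)
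=\mathcal O\big(R^{D-L-Q}\big).
$$
Using \eqref{geom} and letting $R\ra+\infty$, we conclude that $L\le D$.
\end{proof}

In case (ii) of Remark \ref{rem_border} we have $D\le0$. If $u^*=+\infty$ or
$f(u^*)>0$, then $f(u)\ge c$ on some non-empty $\Og$, and \eqref{bl} gives
\eqref{superlevel} with some $K>0$. Proposition \ref{prop_const} excludes
this.

\begin{thebibliography}{99}

\bibitem{AMR} G. Albanese, L. Mari and M. Rigoli, \emph{On the role of
gradient terms in coercive quasilinear differential inequalities on Carnot
groups}, Nonlinear Anal. \textbf{126} (2015), 234--261; arXiv:1505.05544.

\bibitem{ACR} L. J. Al\'ias, G. Colombo and M. Rigoli, \emph{Growth of
subsolutions of $\Delta_pu=V|u|^{p-2}u$ and of a general class of quasilinear
equations}, arXiv:2304.05829.

\bibitem{BMPR} B. Bianchini, L. Mari, P. Pucci and M. Rigoli, \emph{On the
interplay among maximum principles, compact support principles and
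Keller--Osserman conditions on manifolds}, arXiv:1801.02102.

\bibitem{BLU} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified
Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{BM} L. Brandolini and M. Magliaro, \emph{A note on Keller--Osserman
conditions on Carnot groups}, Nonlinear Anal. \textbf{75} (2012), 2326--2337.

\bibitem{DM} L. D'Ambrosio and E. Mitidieri, \emph{A priori estimates and
reduction principles for quasilinear elliptic problems and applications},
Adv. Differential Equations \textbf{17} (2012), 935--1000.

\bibitem{FS} A. Farina and J. Serrin, \emph{Entire solutions of completely
coercive quasilinear elliptic equations, II}, J. Differential Equations
\textbf{250} (2011), 4409--4436.

\bibitem{keller} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$},
Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem{MMMR} M. Magliaro, L. Mari, P. Mastrolia and M. Rigoli,
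\emph{Keller--Osserman type conditions for differential inequalities with
gradient terms on the Heisenberg group}, J. Differential Equations
\textbf{250} (2011), 2643--2670.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and
blow-up of solutions to nonlinear partial differential equations and
inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001).

\bibitem{osserman} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$},
Pacific J. Math. \textbf{7} (1957), 1641--1647.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Maximum principles
on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. \textbf{174}
(2005), no.~822.

\bibitem{RSV} M. Rigoli, M. Salvatori and M. Vignati, \emph{Some remarks on
the weak maximum principle}, Rev. Mat. Iberoamericana \textbf{21} (2005),
459--481.

\end{thebibliography}

\end{document}
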